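\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Mink}{\RR^{n+1}_1}
\newcommand{\Ham}{\mathcal H}
\newcommand{\dev}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Constant mean curvature foliations by continuation]
{Constant mean curvature foliations of flat space--times by continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self--contained proof of the following theorem of
L.~Andersson. A maximal globally hyperbolic flat space--time whose Cauchy
surface $M$ is a closed $n$--manifold of hyperbolic type is foliated by
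hypersurfaces of constant mean curvature $\tau\in(-\infty,0)$, and for
$n\geq3$ these satisfy the sharp inequality
$|\tau|^n\Vol(M,g)\geq n^n\Vol(M,g_0)$, where $g_0$ is the hyperbolic metric.
The leaves are obtained from the hyperboloid by the inverse function theorem,
in steps whose size depends only on $n$. The inequality is the
arithmetic--geometric mean inequality for the Jacobian of the Gauss map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flat data and the rescaled volume}
Throughout, $M$ is a closed connected manifold of dimension $n\geq2$ and of
hyperbolic type, that is, it carries a metric $g_0$ of sectional curvature
$-1$. By \emph{flat data} on $M$ we mean the metric $g$ and second fundamental
form $K$ of a space--like hypersurface in a flat space--time, or equivalently
a solution of the Gauss and Codazzi equations.\footnote{In \cite{And} the Gauss
equation is displayed in traced form, which is equivalent to the full equation
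for $n\leq3$. The proof given there works in a flat development of the data,
and so uses the present meaning.} If $\tau=\tr_gK$ is constant, the data have
constant mean curvature (CMC), and their rescaled volume is
$$
\Ham(g,K)=|\tau|^n\Vol(M,g).
$$
A flat space--time $V$ with smooth space--like Cauchy surface $M$ is
\emph{maximal} if every isometric embedding of $V$ in a flat space--time which
takes $M$ to a Cauchy surface is onto. We then call $V$ an MGHF (maximal
globally hyperbolic flat) space--time. We shall prove the three main results of
Andersson \cite{And}.

\begin{thm}\label{thm:volume}
Let $n\geq3$ and let $(g,K)$ be flat data on $M$ with constant mean curvature
$\tau$. Then
$$
\Ham(g,K)\geq n^n\Vol(M,g_0),
$$
with equality exactly when $K=\frac{\tau}{n}g$ and $g$ is isometric to
$\frac{n^2}{\tau^2}g_0$.
\end{thm}

\begin{thm}\label{thm:foliation}
Let $V$ be an MGHF space--time with Cauchy surface $M$. For a suitable time
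orientation, $V$ is smoothly foliated by Cauchy surfaces $M_\tau$,
$\tau\in(-\infty,0)$, where $M_\tau$ has constant mean curvature $\tau$. The
function $\tau$ increases to the future, and every closed connected
space--like CMC hypersurface in $V$ is a leaf.
\end{thm}

\begin{thm}\label{thm:limit}
Let $g_\tau$ be the metric induced on $M_\tau$. As $\tau\nearrow0$, the
manifolds $(M_\tau,\frac{\tau^2}{n^2}g_\tau)$ converge smoothly to a closed
hyperbolic manifold, which is isometric to $(M,g_0)$ if $n\geq3$, and
$|\tau|^n\Vol(M_\tau,g_\tau)\to n^n\Vol(M,g_0)$.
\end{thm}

\subsection{Earlier work and the present proof}
In \cite{And}, a first leaf comes from Gerhardt's theorem \cite{Ger} on the
existence of CMC hypersurfaces between barriers. It is continued by the
Einstein evolution equations, using the estimates and the splitting theorem of
\cite{Tre,CT}. Theorem \ref{thm:volume} is then deduced from the other two
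theorems, the monotonicity of $\Ham$, and the rigidity theorem of Besson,
Courtois and Gallot \cite{BCG}.

A simpler proof of Theorem \ref{thm:foliation} was found by Andersson, Barbot,
B\'eguin and Zeghib \cite{ABBZ}. It starts from Barbot's classification of flat
space--times \cite{Bar} and Bonsante's analysis of the cosmological time
\cite{Bon}. The level sets of the cosmological time, which need not be $C^2$,
are shown to be barriers in a weak sense, and the barrier method is adapted to
them. That proof covers compact Cauchy surfaces of any topology. Bonsante,
Seppi and Smillie \cite{BSS} extended the result, again with barriers, to all
regular domains in Minkowski space.

The proof below needs no classification, cosmological time, evolution equation
or existence theorem for a nonlinear equation. Its analytic tools are the
maximum principle, the linear Schauder theory \cite[Chapter 6]{GT} and the
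inverse function theorem. By the maximum principle, the principal curvatures of
a compact hypersurface of constant mean curvature $H=-\tau\geq0$ lie in
$[0,H]$. This one bound does two things.
\begin{enumerate}
\item It makes the constants in the inverse function theorem depend only on
$n$. From any leaf one can therefore change $H$ by a fixed factor, and
iteration gives all values of $H$, without passing to a limit of leaves.
\item It bounds the Jacobian of the Gauss map by $(H/n)^n$. The Gauss map is
onto a hyperbolic manifold, and Theorem \ref{thm:volume} follows without any
use of the foliation.
\end{enumerate}

Most of the ingredients have a history. The curvature bound is the compact case
of a result of Cheng and Yau \cite{CY} and Treibergs \cite{Tre}. The inverse
function theorem in H\"older spaces on a leaf is used in \cite{BSS}, and by
Trebeschi \cite{Treb} in anti--de Sitter space, to prove analyticity of a
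foliation that has already been constructed. The point here is that, with its
constants tracked, it constructs the foliation. Scaling the translation part of
the holonomy is a device of Mess \cite{Mess}, also used in \cite{And}. The
facts in Section \ref{sec:prel} are known \cite{Mess,And,Bon,Bar}, and we prove
the little that is needed. The Gauss map appears in \cite[Section 5]{And}, and
its relation to area in \cite{BF}. Our use of it is the Lorentzian counterpart
of the classical argument for the total mean curvature in Euclidean space
\cite{Chen}.

\section{Preliminaries}\label{sec:prel}

Minkowski space $\Mink$ has coordinates $(t,x)$ and metric $-dt^2+dx^2$. We let
$\HH^n$ be the hyperboloid of future unit time--like vectors, and $e_0=(1,0)$.
A space--like hypersurface has future unit normal $\nu$ and shape operator
$A=d\nu$. We put $H=\tr A$, so that $K=-g(A\,\cdot,\cdot)$ and $\tau=-H$, and
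from now on we refer to $H$ as the mean curvature. For a graph $t=\phi(x)$ and
$w=(1-|D\phi|^2)^{1/2}$ we have
\begin{equation}\label{eq:graph}
g=dx^2-d\phi^2,\qquad \nu=w^{-1}(1,D\phi),\qquad
g(A\,\cdot,\cdot)=w^{-1}D^2\phi .
\end{equation}
Thus, where two hypersurfaces touch, the upper one has mean curvature at least
that of the lower one. The hyperboloid $r\HH^n$ has $H=n/r$. If a CMC
hypersurface is deformed with normal velocity $u\nu$, its mean curvature
changes at the rate
\begin{equation}\label{eq:variation}
\dot H=\Delta u-|A|^2u .
\end{equation}

\subsection{Slices and holonomy}
Let $\Gamma=\pi_1M$, and let $\rho(\gamma)p=L_\gamma p+t_\gamma$ be an action
of $\Gamma$ on $\Mink$ by isometries preserving the time orientation. A
\emph{slice} for $\rho$ is the graph of a smooth function $\phi:\RR^n\to\RR$
with $|D\phi|<1$, which is invariant under $\rho$ and on which $\Gamma$ acts
freely, properly and cocompactly. The points above a slice form its time--like
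future, and those below form its time--like past.

\begin{lemma}\label{lem:graph}
A $\rho$--equivariant space--like immersion of the universal cover of a closed
$n$--manifold with fundamental group $\Gamma$ is an embedding onto a slice.
\end{lemma}

\begin{proof}
The induced metric is complete. The projection $(t,x)\mapsto x$ restricts to a
local diffeomorphism which does not decrease lengths. It is therefore a
covering of $\RR^n$, and hence a diffeomorphism.
\end{proof}

In particular, a slice is a graph in every system of Lorentz coordinates.

\begin{lemma}\label{lem:holonomy}
If $\rho$ has a slice, then $L$ is faithful and discrete, and
$N=\HH^n/L(\Gamma)$ is a closed hyperbolic manifold with
$\Vol(N)=\Vol(M,g_0)$. If $n\geq3$, then $N$ is isometric to $(M,g_0)$.
\end{lemma}

\begin{proof}
The action on the slice shows that $\rho$ is faithful and discrete. We use
Zassenhaus' lemma \cite[Theorem 8.16]{Rag}: a Lie group has a neighborhood $U$
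of the identity such that every discrete subgroup generated by elements of $U$
is nilpotent. Conjugation by a dilation shrinks translation parts and leaves
linear parts unchanged. Hence any two elements of $\Gamma$ whose linear parts
are close enough to the identity generate a nilpotent group.

Suppose that $L_{\gamma_i}\to1$ with $\gamma_i\neq1$. For large $i$ and each
$\delta$ in a finite generating set of $\Gamma$, the elements $\gamma_i$ and
$\delta\gamma_i\delta^{-1}$ generate a nilpotent group. In the universal cover
of $(M,g_0)$, each nontrivial element of $\Gamma$ has a unique axis, and a
nilpotent subgroup preserves the axis of a central element. So $\gamma_i$ and
$\delta\gamma_i\delta^{-1}$ have the same axis, which $\delta$ then preserves.
All of $\Gamma$ preserves this axis, contrary to the compactness of $M$.

Thus $L$ is faithful and discrete. As $\Gamma$ is torsion free, $N$ is an
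aspherical manifold with fundamental group $\Gamma$. It is homotopy equivalent
to $M$, so $H_n(N;\mathbb Z/2)\neq0$ and $N$ is closed. For $n=2$ the volumes
agree by Gauss--Bonnet. For $n\geq3$ we apply Mostow rigidity \cite{Mos}, by
which closed hyperbolic manifolds of dimension at least $3$ with isomorphic
fundamental groups are isometric.
\end{proof}

\subsection{Flat space--times}
For a slice $\Sigma$, let $\Omega(\Sigma)$ be the set of points $p$ such that
every null line through $p$ meets $\Sigma$. Part (3) of the next lemma is a
version of a result in \cite{BILY}.

\begin{lemma}\label{lem:domain}
Let $\Sigma$ be a slice.
\begin{enumerate}
\item $\Omega(\Sigma)$ is an open invariant set containing $\Sigma$. The points
of $\Sigma$ causally related to a given compact subset of $\Omega(\Sigma)$ form
a compact set.
\item $\Omega(\Sigma)/\Gamma$ is a flat space--time with Cauchy surface
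$\Sigma/\Gamma$.
\item If a slice $\Sigma'$ lies in $\Omega(\Sigma)$, then
$\Omega(\Sigma')=\Omega(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $p=(t,x)$ and a unit vector $\theta\in\RR^n$, the function
$r\mapsto r-|\phi(x+r\theta)-t|$ is strictly increasing for $r\geq0$. It is
nonpositive when the point of $\Sigma$ over $x+r\theta$ is causally related to
$p$, and zero when that point is on a null line through $p$. So
$p\in\Omega(\Sigma)$ if and only if each of these functions is eventually
positive. By compactness of the sphere, this means that for some $R>0$
$$
|\phi(x+R\theta)-t|<R\qquad\text{for all }\theta .
$$
This condition is open in $p$, and says that the points of $\Sigma$ causally
related to $p$ lie over the open ball of radius $R$ about $x$. This proves (1).

(2) By (1), the action on $\Omega(\Sigma)$ is proper, since the action on
$\Sigma$ is. It is free because $\Gamma$ is torsion free. If
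$p\in\Omega(\Sigma)$ is above $\Sigma$, the criterion just given shows that the
part of the causal past of $p$ on or above $\Sigma$ is a compact subset of
$\Omega(\Sigma)$. The same holds with time reversed. Hence each inextendible
causal curve in $\Omega(\Sigma)$ meets $\Sigma$. It does so only once, as
$t-\phi(x)$ is strictly monotone along it.

(3) Let $\Lambda(\Sigma)$ be the set of null lines meeting $\Sigma$. Such a
line is determined by its intersection point and its direction, so
$\Lambda(\Sigma)\cong\Sigma\times S^{n-1}$, and $\Lambda(\Sigma)/\Gamma$ is a
closed connected manifold. By hypothesis
$\Lambda(\Sigma')\subset\Lambda(\Sigma)$. The subset $\Lambda(\Sigma')/\Gamma$
of $\Lambda(\Sigma)/\Gamma$ is compact, and it is open by transversality. So
$\Sigma$ and $\Sigma'$ meet the same null lines.
\end{proof}

\begin{prop}\label{prop:V}
Let $V$ be an MGHF space--time with Cauchy surface $M$ and holonomy $\rho$.
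Then $V=\Omega(S)/\Gamma$ for a slice $S$. After reversing time if necessary,
$\Omega(S)$ contains every point above $S$.
\end{prop}

\begin{proof}
Since $V\cong M\times\RR$, the universal cover $\tilde V$ has $\tilde M$ as a
Cauchy surface. By Lemma \ref{lem:graph}, the developing map
$\dev:\tilde V\to\Mink$ embeds $\tilde M$ as a slice $S$. Each orbit of the
vector field $\dev^*\partial_t$ meets $\tilde M$ exactly once, and develops
injectively into the vertical line through the corresponding point of $S$.
Hence $\dev$ is injective. Null geodesics of $\tilde V$ meet $\tilde M$, so
$\dev(\tilde V)\subset\Omega(S)$. Lemma \ref{lem:domain}(2) and maximality give
$V=\Omega(S)/\Gamma$.

Let $S$ be the graph of $\phi$. The time--like future and past of a null line
$r\mapsto(a+r,b+r\theta)$ are the two sides of the hyperplane
$t=a+\theta\cdot(x-b)$. So $\phi(x)-\theta\cdot x$ is bounded above if the line
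lies above $S$, and is bounded below if the line lies below $S$. If there are
null lines of both kinds, they must therefore all have the same direction
$\theta$. This direction is then a point at infinity of $\HH^n$ fixed by
$L(\Gamma)$, which is impossible since $N$ is compact. After reversing time if
necessary, no null line lies above $S$. Then every null line through a point
above $S$ meets $S$.
\end{proof}

\section{Constant mean curvature foliations}

In this section $\rho$ is an action which has a slice, and $0<\alpha<1$ is
fixed. A family of slices is called smooth if it is given, locally in the
parameter, by a smooth family of equivariant embeddings. The notation
$\Sigma_H$ always stands for a slice of constant mean curvature $H$.

\subsection{Existence of CMC slices}

\begin{prop}\label{prop:start}
For small $H>0$ there is a smooth family of slices $\Sigma_H$. Any given compact
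set lies below $\Sigma_H$ once $H$ is small enough.
\end{prop}

\begin{proof}
Choose $\chi\in C_c^\infty(\HH^n)$ with $\sum_\gamma\chi(L_\gamma^{-1}v)=1$, and
put $Y(v)=\sum_\gamma\chi(L_\gamma^{-1}v)\,t_\gamma$. The identity
$t_{\delta\gamma}=t_\delta+L_\delta t_\gamma$ gives
$Y(L_\delta v)=L_\delta Y(v)+t_\delta$. For $s\in\RR$ and
$f\in C^{2,\alpha}(N)$ define
\begin{equation}\label{eq:X}
X_{s,f}(v)=(1+f(v))\,v+sY(v),\qquad v\in\HH^n .
\end{equation}
Then $X_{s,f}(L_\gamma v)=L_\gamma X_{s,f}(v)+st_\gamma$. Since $N$ is compact,
$X_{s,f}$ is a space--like immersion for $(s,f)$ near $(0,0)$, and its mean
curvature is an element of $C^{0,\alpha}(N)$ depending smoothly on $(s,f)$. At
$(0,0)$ the mean curvature is $n$, and by \eqref{eq:variation} its derivative
in $f$ is the invertible operator $\Delta-n$. The implicit function theorem
gives functions $f_s$, with $f_0=0$, such that $X_s=X_{s,f_s}$ has mean
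curvature $n$. By elliptic regularity, $f_s(v)$ is smooth in $(s,v)$.

For $s>0$ the immersion $s^{-1}X_s$ is $\rho$--equivariant and has mean
curvature $H=ns$. By Lemma \ref{lem:graph} its image is a slice $\Sigma_H$.
This slice contains the point $s^{-1}X_s(e_0)=s^{-1}(e_0+O(s))$, whose
time--like past contains any given compact set when $s$ is small.
\end{proof}

\subsection{CMC slices are convex}

\begin{lemma}\label{lem:convex}
On a slice of constant mean curvature $H\geq0$, all principal curvatures lie in
$[0,H]$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $A$ at a point, with
eigenvalues $\lambda_i$. By the Gauss equation, the plane spanned by $e_i,e_j$
has sectional curvature $-\lambda_i\lambda_j$. Commuting derivatives, with the
Codazzi equation and $dH=0$, gives Simons' identity
$$
\la(\Delta A)e_i,e_i\ra=-\sum_j\lambda_i\lambda_j(\lambda_i-\lambda_j)
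=\lambda_i|A|^2-H\lambda_i^2 .
$$
By cocompactness, $\la Ae,e\ra$ attains a minimum $\lambda$ over all unit
tangent vectors, at an eigenvector $e$. Extend $e$ by parallel transport along
radial geodesics. At the minimum,
$$
0\leq\Delta\la Ae,e\ra=\lambda|A|^2-H\lambda^2 ,
$$
which is impossible if $\lambda<0$. So the principal curvatures are
nonnegative, and their sum is $H$.
\end{proof}

\subsection{A step of universal size}

\begin{lemma}\label{lem:step}
There is $\eps>0$, depending only on $n$, such that every slice $\Sigma$ of
constant mean curvature $H_0>0$ belongs to a smooth family $\Sigma_H$ defined
for $|H-H_0|<\eps H_0$. Any two smooth families $\Sigma_H$ through $\Sigma$
agree for $H$ near $H_0$.
\end{lemma}

\begin{proof}
Call a constant universal if it depends only on $n$ (and the fixed $\alpha$),
and not on $\rho$ or $\Sigma$. After a dilation, which conjugates $\rho$, we may
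assume $H_0=1$. Then $0\leq A\leq1$ by Lemma \ref{lem:convex}.

Given $p\in\Sigma$, choose Lorentz coordinates with $p=0$ and $\nu(p)=e_0$, and
write $\Sigma$ as the graph of $\phi$. Since $d\nu=A$ and $g\leq dx^2$, the
hyperbolic distance from $e_0$ to the normal over $x$ is at most $|x|$. By
\eqref{eq:graph} we get
$$
|D\phi(x)|\leq\tanh|x|,\qquad 0\leq D^2\phi\leq dx^2,\qquad g^{ij}\phi_{ij}=w .
$$
On the ball $|x|<3$, the last equation is thus uniformly elliptic with
Lipschitz coefficients and right hand side, all with universal constants.
Repeated use of the interior Schauder estimates bounds each derivative of
$\phi$ on $|x|\leq2$ by a universal constant. So every point of $\Sigma$ is the
center of a chart of fixed size in which $g$, $g^{-1}$, $A$ and their
derivatives have universal bounds. Up to universal factors, the H\"older norms
of $(\Sigma,g)$ can be computed in these charts. We view functions on
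$\Sigma/\Gamma$ as invariant functions on $\Sigma$, so the injectivity radius
of the quotient plays no role.

For small $f\in C^{2,\alpha}(\Sigma/\Gamma)$, let $\Phi(f)$ be the mean
curvature of the equivariant immersion $p\mapsto p+f(p)\nu(p)$. In each chart,
$\Phi(f)$ is one fixed smooth function of the $2$--jet of $f$ and the $3$--jet
of $\phi$. Hence there are universal $r,C>0$ such that for
$\|f\|_{C^{2,\alpha}}<r$ the immersion is space--like, and $\Phi$ is a smooth
map from this ball to $C^{0,\alpha}(\Sigma/\Gamma)$ with $\|D^2\Phi\|\leq C$.

By \eqref{eq:variation}, $D\Phi(0)=\Delta-|A|^2$, and $|A|^2\geq H_0^2/n=1/n$.
This operator is invertible on the closed manifold $\Sigma/\Gamma$, and the
maximum principle gives
$$
\sup|f|\leq n\sup|D\Phi(0)f| .
$$
Together with the interior Schauder estimates in the charts, this is a
universal bound for $\|D\Phi(0)^{-1}\|$.

The inverse function theorem inverts $\Phi$ on a ball about $\Phi(0)=1$ whose
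radius $\eps$ depends only on $r$, $C$ and this bound, and so is universal. Put
$f_H=\Phi^{-1}(H)$ for constants $H$ with $|H-1|<\eps$. By elliptic regularity
and Lemma \ref{lem:graph}, the normal graphs of the $f_H$ form the required
family. Any other smooth family through $\Sigma$ consists, for $H$ near $1$, of
normal graphs of $C^{2,\alpha}$--small functions, and $\Phi$ is injective near
$0$.
\end{proof}

\subsection{The global foliation}

\begin{proof}[Proof of Theorem \ref{thm:foliation}]
Write $V=\Omega/\Gamma$, with $\Omega=\Omega(S)$ as in Proposition
\ref{prop:V}. Take the family of Proposition \ref{prop:start} and a value $H_0$
for which it is defined. Apply Lemma \ref{lem:step} successively at
$H_k=(1+\eps/2)^kH_0$, $k=0,1,\dots$, using the $k$--th family on
$[H_k,H_{k+1}]$. Consecutive families agree near the junctions, so we obtain a
smooth family $\Sigma_H$ for all $H\in(0,\infty)$. Let $\Sigma_H$ be the graph
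of $\phi_H$.

\emph{The slices are Cauchy surfaces.} For small $H$, a compact fundamental
domain of $S$ lies below $\Sigma_H$. By invariance all of $S$ does, so
$\Sigma_H\subset\Omega$, and $\Omega(\Sigma_H)=\Omega$ by Lemma
\ref{lem:domain}(3). For any $H$, openness of $\Omega(\Sigma_H)$ and
cocompactness give $\Sigma_{H'}\subset\Omega(\Sigma_H)$ for $H'$ near $H$. By
the same lemma, $\Omega(\Sigma_H)$ is locally constant in $H$. It thus equals
$\Omega$ for all $H$, and each $\Sigma_H/\Gamma$ is a Cauchy surface of $V$.

\emph{They move strictly to the past.} The normal velocity
$u=w^{-1}\partial_H\phi_H$ is a function on $\Sigma_H/\Gamma$, and
$\Delta u-|A|^2u=1$ by \eqref{eq:variation}. At a maximum of $u$ this gives
$u<0$. Hence $\partial_H\phi_H<0$ everywhere, and $(H,x)\mapsto(\phi_H(x),x)$
is a diffeomorphism of $(0,\infty)\times\RR^n$ onto an open subset of $\Omega$.

\emph{They fill $\Omega$.} Let $p\in\Omega$. By Proposition \ref{prop:start},
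$p$ is below $\Sigma_H$ for small $H$. To show that it is above $\Sigma_H$ for
large $H$ we use the argument of Hawking's singularity theorem \cite{HE}. Fix
$\delta>0$ with $q=p-\delta e_0\in\Omega$, and suppose $p$ is on or below
$\Sigma_H$. The part of $\Sigma_H$ in the causal future of $q$ is compact by
Lemma \ref{lem:domain}(1), so the Lorentz distance from $q$ attains a maximum
$d\geq\delta$ on it. The hyperboloid $q+d\,\HH^n$ then touches $\Sigma_H$ from
above, whence $H\leq n/d\leq n/\delta$. So $p$ is above $\Sigma_H$ for
$H>n/\delta$, and by the intermediate value theorem it lies on some $\Sigma_H$.

Thus the Cauchy surfaces $M_\tau=\Sigma_{-\tau}/\Gamma$ foliate $V$, with $\tau$
increasing to the future. Finally, let $M'\subset V$ be a closed connected
space--like hypersurface of constant mean curvature $H'$, and regard $H$ as a
function on $V$. Then $M'$ touches a leaf from above where $H|_{M'}$ is
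largest, and from below where it is smallest. So
$\max_{M'}H\leq H'\leq\min_{M'}H$, and $M'$ is a leaf.
\end{proof}

\section{The limit in the expanding direction}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For small $s=|\tau|/n$, the leaf $M_\tau$ is parametrized over $N$ by
$s^{-1}X_s$, as in the proof of Proposition \ref{prop:start}. So
$\frac{\tau^2}{n^2}g_\tau$ is the metric induced on $N$ by $X_s$. This metric
is smooth in $s$ up to $s=0$, where by \eqref{eq:X} it is the hyperbolic metric
of $N$. Lemma \ref{lem:holonomy} identifies the limit and its volume.
\end{proof}

\section{The Gauss map and the rescaled volume}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Replacing $K$ by $-K$ if necessary, assume $H=-\tau\geq0$. Developing the data
gives an equivariant isometric immersion of $\tilde M$ in $\Mink$ with second
fundamental form $K$. By Lemma \ref{lem:graph} its image is a slice $\Sigma$,
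so Lemmas \ref{lem:holonomy} and \ref{lem:convex} apply.

The Gauss map $\nu:\Sigma\to\HH^n$ satisfies
$\nu\circ\rho(\gamma)=L_\gamma\circ\nu$. It descends to a map $M\to N$ of closed
aspherical $n$--manifolds which is an isomorphism on fundamental groups. This
map is a homotopy equivalence, so it has nonzero degree modulo $2$ and is onto.
Its differential is $A$, and $A\geq0$. The area formula and the
arithmetic--geometric mean inequality give
$$
\Vol(M,g_0)=\Vol(N)\leq\int_M\det A\;\mu_g
\leq\Bigl(\frac Hn\Bigr)^n\Vol(M,g),
$$
which is the asserted inequality.

If equality holds, then $H>0$ and the principal curvatures all equal $H/n$
everywhere, that is, $K=\frac\tau ng$. By the Gauss equation,
$\frac{\tau^2}{n^2}g$ has sectional curvature $-1$, and by Mostow rigidity it
is isometric to $g_0$. Conversely, if $g$ is isometric to
$\frac{n^2}{\tau^2}g_0$, then $\Ham(g,K)=n^n\Vol(M,g_0)$ by scaling.
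\end{proof}

\end{document}
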